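# A short proof of the Du–Wu realisation of the $i$-quantum group $\mathbf U^\jmath(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Wu embedded $\mathbf U^\jmath(n)$ in the product of the $q$-Schur algebras of type $B$. They described the image by a basis and multiplication formulas, and showed that a Lusztig-type form maps onto each integral Schur algebra. We prove these results from the definitions, using one count of lines, an induction that moves one matrix entry at a time, and a comparison of ranks.

## 1. Known results and what is new

Beilinson, Lusztig and MacPherson [BLM] realised quantum $\mathfrak{gl}_N$ using pairs of flags. Bao, Kujawa, Li and Wang [BKLW] obtained the modified form of $\mathbf U^\jmath(n)$ from isotropic flags. Du and Wu [DW] then proved the theorem of §2 for $\mathbf U^\jmath(n)$ itself, following the format of [DF]. Besides its own computations, their proof relies on:

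- the multiplication formulas of [BKLW, Lemma 3.2];
- the triangular monomial basis theorem [BKLW, Theorem 3.10];
- the injectivity of the coideal embedding $\mathbf U^\jmath(n)\to\mathbf U(\mathfrak{gl}_{2n+1})$ (see [Le, BW] and [BKLW, Proposition 4.5]);
- the faithfulness of $\mathbf U(\mathfrak{gl}_{2n+1})$ on the sum of all tensor spaces, used in the setting of the Schur duality of [BW].

Lai and Luo [LL] treat the modified algebra through Hecke algebras, again using monomial bases and stabilisation. The sequel [DW2], on $\mathbf U^\imath(n)$, reorders the argument of [DW] but still uses imported multiplication formulas, a triangular relation and the coideal embedding. I know of no earlier proof of the theorem simpler than that of [DW].

**What is new is the proof, which assumes none of the four results above.** There are three simplifications.

1. After subtracting $1$ from the central matrix entry, one formula and one count cover all $2n$ Chevalley generators. The formula remains valid for matrices with negative entries, so no boundary cases arise later.
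2. An induction on $\sum(i-j)^2a_{ij}$ replaces the monomial basis theorem. It gives both generation and integral surjectivity.
3. That induction respects word length. Injectivity then follows because a surjective endomorphism of a finite free module over a commutative ring is bijective.

From the literature on Schur algebras we take only the facts needed to define them. The idea of counting lines comes from [BLM, BKLW]. The idea of comparing a coideal algebra with half of a quantum group by word length comes from Letzter [Le] and Kolb [Ko]; see also [BKLW, §4]. We need only the easy inequality in that comparison, and we prove it.

## 2. Definitions and statement

Fix $n\ge1$. Put $N=2n+1$, $i^*=N+1-i$, $\mathcal Z=\mathbb Z[v^{\pm1}]$, $\mathbb K=\mathbb Q(v)$ and $[a]=(v^a-v^{-a})/(v-v^{-1})$.

### The algebra

The $\mathbb K$-algebra $U=\mathbf U^\jmath(n)$ has generators $e_i,f_i$ $(1\le i\le n)$ and $d_a^{\pm1}$ $(1\le a\le n+1)$. Write
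$$b_i=f_i,\qquad b_{N-i}=e_i,\qquad \kappa=vd_nd_{n+1}^{-1}+v^{-1}d_n^{-1}d_{n+1}.$$
The defining relations are as follows.

**(R1)** The $d_a$ are invertible and commute. Also $d_af_id_a^{-1}=v^cf_i$ and $d_ae_id_a^{-1}=v^{-c}e_i$, where $c=(1+\delta_{i,n})\delta_{a,i+1}-\delta_{a,i}$.

**(R2)** For $h>k+1$, the elements $b_h,b_k$ commute unless $h+k=N$, in which case
$$b_hb_k-b_kb_h=\frac{d_kd_{k+1}^{-1}-d_k^{-1}d_{k+1}}{v-v^{-1}}.$$

**(R3)** For $x=b_h$ and $y=b_{h+1}$,
$$x^2y+yx^2=[2](xyx-\delta_{h,n}\,\kappa x),\qquad xy^2+y^2x=[2](yxy-\delta_{h,n}\,y\kappa).$$

Put $v_a=v$ for $a\le n$ and $v_{n+1}=v^2$. Let $U_{\mathcal Z}$ be the $\mathcal Z$-subalgebra generated by all $b_h^m/[m]!$, all $d_a$, and all
$$\begin{bmatrix}d_a\\ t\end{bmatrix}=\prod_{s=1}^t\frac{d_av_a^{1-s}-d_a^{-1}v_a^{s-1}}{v_a^s-v_a^{-s}}.$$

### Matrices

An $N\times N$ matrix $A$ is *centrosymmetric* if $a_{ij}=a_{i^*j^*}$. Write $\operatorname{ro}A$ and $\operatorname{co}A$ for its vectors of row and column sums. Let $\varepsilon_i$ be the unit vectors, $E_{ij}$ the matrix units and $O$ the zero matrix. Put
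$$E^\theta_{ij}=E_{ij}+E_{i^*j^*},\qquad \hat A=(\hat a_{ij})=A-E_{n+1,n+1}.$$

Let $\Xi$ be the set of centrosymmetric integer matrices with odd central entry. **Negative entries are allowed.** A *weight* is a diagonal matrix in $\Xi$, also viewed as a vector. Let $\Theta$ be the set of centrosymmetric matrices over $\mathbb N$ with zero diagonal.

### The Schur algebras

Let $q$ be odd, and give $\mathbb F_q^{2r+1}$ a nondegenerate symmetric bilinear form. A *flag* is a chain $0=V_0\subseteq\dots\subseteq V_N$ with $V_i^\perp=V_{N-i}$. The *position* of a pair of flags $(V,W)$ is the matrix $A$ defined by
$$\sum_{k\le i,\ l\le j}a_{kl}=\dim(V_i\cap W_j).$$
Positions classify the orbits of the orthogonal group on pairs of flags. They are exactly the nonnegative matrices in $\Xi$ with entry sum $2r+1$ [BKLW, Lemma 2.1].

Let $\chi_A$ be the indicator function of the pairs in position $A$. Thus $\chi_A=0$ if $A$ has a negative entry. Under the convolution
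$$(fg)(V,W)=\sum_{V'}f(V,V')g(V',W),$$
the structure constants of the nonzero $\chi_A$ are integer polynomials in $q$. Setting $q=v^2$ defines the $\mathcal Z$-algebra $S_r=\mathcal S^\jmath(n,r)$; see [BKLW, §2.3] and [DW, §3]. Its normalised basis consists of the nonzero elements
$$[A]=v^{-\ell(A)}\chi_A,\qquad \ell(A)=\tfrac12\langle A,\hat A\rangle,\qquad \langle X,Y\rangle=\sum_{i\ge k,\ j<l}x_{ij}y_{kl}.$$
Here $\ell(A)$ is the number $d(A)-r(A)$ of [DW, §4].

We work in $\mathbf S=\prod_{r\ge0}(\mathbb K\otimes S_r)$. For a weight $\lambda$ we have $\ell(\lambda)=0$, and we write $1_\lambda=[\lambda]$. These are orthogonal idempotents with sum $1$, and
$$[A]=1_{\operatorname{ro}A}[A]1_{\operatorname{co}A}.\tag{1}$$

For a centrosymmetric integer matrix $A$ with zero diagonal and $\mathbf j\in\mathbb Z^N$, put
$$A(\mathbf j)=\sum_{\text{weights }\mu}v^{\mu\cdot\mathbf j}[A+\mu]\in\mathbf S.$$
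This is zero unless $A\in\Theta$. Let $\mathfrak A$ be the span of all $A(\mathbf j)$. Finally, for $1\le h<N$ and $1\le p\le N$, put
$$B_h=E^\theta_{h+1,h}(0),\qquad \Delta_{h,p}=E^\theta_{h+1,p}-E^\theta_{h,p},$$
$$g_{h,p}(A)=v^{\sum_{j<p}(a_{h+1,j}-\hat a_{hj})}\,[a_{h+1,p}+1].$$
When $h$ is fixed we write $\Delta_p$ and $g_p$.

**Theorem** (Du–Wu).

**(a)** *The assignments $b_h\mapsto B_h$ and $d_a\mapsto v^{-\delta_{a,n+1}}O(\varepsilon_a)$ define an injective homomorphism $\phi:U\to\mathbf S$ with image $\mathfrak A$. The $A(\mathbf j)$ with $A\in\Theta$ and $\mathbf j\in\mathbb Z^{n+1}\times\{0\}^n$ form a basis of $\mathfrak A$.*

**(b)** *For $A\in\Theta$,*
$$O(\mathbf k)A(\mathbf j)=v^{\mathbf k\cdot\operatorname{ro}A}A(\mathbf j+\mathbf k),\qquad A(\mathbf j)O(\mathbf k)=v^{\mathbf k\cdot\operatorname{co}A}A(\mathbf j+\mathbf k),\tag{2}$$
$$B_hA(\mathbf j)=\sum_{p=1}^Ng_p(A)X_p.\tag{3}$$
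*Here, writing $A_p$ for the off-diagonal part of $A+\Delta_p$ and $\mathbf j^\pm=\mathbf j-\varepsilon_h\pm\varepsilon_{h+1}$,*
$$X_p=\begin{cases}
A_p(\mathbf j),&p<h,\\
v^{j_p+j_{p^*}}A_p(\mathbf j),&p=h,\\[2pt]
v^{-j_p-j_{p^*}}\,\dfrac{v^{-\delta_{h,n}}A_p(\mathbf j^+)-v^{\delta_{h,n}}A_p(\mathbf j^-)}{v-v^{-1}},&p=h+1,\\[6pt]
A_p(\mathbf j^+),&p>h+1.
\end{cases}$$

**(c)** *The $r$-th component $\phi_r$ of $\phi$ maps $U_{\mathcal Z}$ onto $S_r$. Moreover $\phi(b_h^m/[m]!)=(mE^\theta_{h+1,h})(0)$.*

**(d)** *Up to the involution $\omega$ of $U$, the map $\phi_r$ gives the coideal action on tensor space, as stated precisely in §8.*

This comprises Theorems 4.4, 5.2, 6.1, 6.5, 7.1 and Corollary 7.2 of [DW]. For $h\le n$, formula (3) is their Theorem 4.4(3). For $h>n$ it is their Theorem 4.4(2), with indices $N-h$ and $p^*$.

Two conventions need comment. The condition "$i,j\ne n$" in relation (iQG3) of [DW] is read as $(i,j)\ne(n,n)$. Also, $A(\mathbf j)$ depends on $\mathbf j$ only through the sums $j_i+j_{i^*}$, so the index set in (a) lists the basis of [DW] without repetitions.

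## 3. One multiplication formula

**Lemma 1.** *For every $A\in\Xi$ and $1\le h<N$,*
$$B_h[A]=\sum_p g_p(A)\,[A+\Delta_p].$$

*Proof.* First consider $C=A+\Delta_p$. Then

- row $h+1$ of $\hat C-A$ is $\varepsilon_p+\delta_{h,n}(\varepsilon_{p^*}-\varepsilon_{n+1})$;
- row $h$ of $\hat A-C$ is $\varepsilon_p+\delta_{h,n+1}(\varepsilon_{p^*}-\varepsilon_{n+1})$.

The indices $p^*$ and $n+1$ lie on the same side of $p$, or both equal $p$. Hence $\hat c_{h+1,p}=a+1$, where $a=a_{h+1,p}$, and
$$\begin{aligned}
\sigma&:=\sum_{j<p}a_{h+1,j}=\sum_{j<p}\hat c_{h+1,j},\\
\sigma'&:=\sum_{j>p}a_{h+1,j}=\sum_{j>p}\hat c_{h+1,j},\\
\tau&:=\sum_{j<p}\hat a_{hj}=\sum_{j<p}c_{hj}.
\end{aligned}\tag{4}$$
In this notation $g_p(A)=v^{\sigma-\tau}[a+1]$.

*The count.* Let $I$ be the indicator of the pairs $(V,V')$ such that $V_h\subset V'_h$ has codimension one and $V_i=V_i'$ for $i\ne h,N-h$. These are exactly the pairs whose position has off-diagonal part $E^\theta_{h+1,h}$.

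Fix a pair $(V,W)$ in an arbitrary position $C$. The flags $V'$ with $I(V,V')=1$ correspond to the *admissible* lines $L=V'_h/V_h$ in $Q=V_{h+1}/V_h$. If $h\ne n$, all lines are admissible. If $h=n$, the admissible lines are the isotropic ones.

Let $Q_j$ be the image of $V_{h+1}\cap W_j$ in $Q$. Its dimension is $\sum_{l\le j}c_{h+1,l}$. Let $p$ be least with $L\subseteq Q_p$. Replacing $V_h$ by $V'_h$ raises $\dim(V_h\cap W_j)$ by one for $j\ge p$ and leaves it unchanged for $j<p$. Taking orthogonal complements gives the mirror-image change at $V_{N-h}$. So $(V',W)$ has position $C-\Delta_p$.

We claim that the vectors of $Q_j$ that are zero or span an admissible line number $q^{s_j}$, where
$$s_j=\sum_{l\le j}\hat c_{h+1,l}.$$
This is clear if $h\ne n$. If $h=n$, then $Q$ is nondegenerate of odd dimension. The subspaces $Q_j$ and $Q_{N-j}$ are orthogonal and have complementary dimensions, so $Q_j^\perp=Q_{N-j}$. For $j\le n$, the space $Q_j$ is therefore totally isotropic, as required. For $j>n$, the quadratic form on $Q_j$ has odd rank, so it can be written as $x_1y_1+\dots+x_ky_k+cz^2$ with $c\ne0$. For each fixed $x$, whether zero or not, it vanishes on a proportion $1/q$ of the vectors. This proves the claim.

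Thus $(q^{s_p}-q^{s_{p-1}})/(q-1)$ admissible lines belong to a given $p$. They contribute to $(I\chi_A)(V,W)$ exactly when $C=A+\Delta_p$. By (4), with $q=v^2$,
$$I\chi_A=\sum_p v^{2\sigma+a}[a+1]\,\chi_{A+\Delta_p},\tag{5}$$
where $a$ and $\sigma$ depend on $p$. We have not assumed that $A$ is nonnegative. Since (5) holds for every odd $q$, it holds over $\mathcal Z$.

*The normalisation.* Rotating both matrices through $180^\circ$ turns $\langle X,Y\rangle$ into $\langle Y,X\rangle$. So the pairing is symmetric on centrosymmetric matrices. Moreover, for centrosymmetric $Y$ and $T=E_{h+1,p}-E_{hp}$,
$$\langle\Delta_p,Y\rangle=\langle T,Y\rangle+\langle Y,T\rangle=\sum_{j>p}y_{h+1,j}-\sum_{j<p}y_{hj}.$$
Take $C=A+\Delta_p$ and $Y=A+\hat C=\hat A+C$. By (4),
$$\ell(C)-\ell(A)=\tfrac12\langle\Delta_p,Y\rangle=\sigma'-\tau.$$
Applied to a weight $\lambda$ with $p=h$, this identity gives $\ell(\lambda+\Delta_h)=\lambda_{h+1}$.

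Now take $\lambda=\operatorname{ro}A$, so that $\lambda_{h+1}=\sigma+a+\sigma'$. Then
$$B_h[A]=[\lambda+\Delta_h][A]=v^{-\lambda_{h+1}-\ell(A)}I\chi_A.$$
By (5), the $p$-th term is $[a+1][A+\Delta_p]$ times $v$ to the power
$$(2\sigma+a)+(\sigma'-\tau)-(\sigma+a+\sigma')=\sigma-\tau.\qquad\square$$

**Proof of (b).** Formula (2) follows from (1). For (3), apply Lemma 1 to $A+\mu$ and write $A+\mu+\Delta_p=A_p+\nu$. The definitions give:

| | $\nu$ | $g_p(A+\mu)/g_p(A)$ |
|---|---|---|
| $p<h$ | $\mu$ | $1$ |
| $p=h$ | $\mu-E^\theta_{pp}$ | $1$ |
| $p=h+1$ | $\mu+E^\theta_{pp}$ | $v^{-\nu_h}[\nu_{h+1}-\delta_{h,n}]$ |
| $p>h+1$ | $\mu$ | $v^{\nu_{h+1}-\nu_h}$ |

As $\mu$ runs over all weights, so does $\nu$. Multiplying by $v^{\mu\cdot\mathbf j}$ and summing gives (3). $\square$

## 4. The relations

Relation (R1) follows from (2). It suffices to check (R2) and (R3) after multiplying on the right by an arbitrary $1_\lambda$.

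**(R2).** Let $|h-k|>1$. We have $B_k1_\lambda=[\lambda+\Delta_{k,k}]$. The only nonzero off-diagonal entries of this matrix are at $(k+1,k)$ and $(N-k,N-k+1)$. When we apply $B_h$, only the column $p=h$ contributes, together with $p=h+1$ if $h+k=N$. Thus
$$B_hB_k1_\lambda=[\lambda+\Delta_{h,h}+\Delta_{k,k}]+\delta_{h+k,N}\,v^{-\lambda_{k+1}}[\lambda_k]\,1_\lambda.$$
If $h+k=N$, then $\lambda_h=\lambda_{k+1}$ and $\lambda_{h+1}=\lambda_k$. So (R2) follows from $v^{-b}[a]-v^{-a}[b]=[a-b]$.

**(R3).** Put $x=B_h$, $y=B_{h+1}$, $\delta=\delta_{h,n}$, $s=\lambda_n$ and $t=\lambda_{n+1}$. Let $(a,b,c)$ denote $[A]$, where $A$ has column sums $\lambda$ and off-diagonal part
$$aE^\theta_{h+1,h}+bE^\theta_{h+2,h}+cE^\theta_{h+2,h+1}.$$
If $h\ne n$, rows $h$ and $h+1$ of $A$ vanish to the right of the diagonal. If $h=n$, the central block of $A$ is
$$\begin{pmatrix}\alpha&c&b\\ a&\beta&a\\ b&c&\alpha\end{pmatrix},\qquad \alpha=s-a-b,\quad\beta=t-2c.$$
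For $a,b,c\ge0$, Lemma 1 therefore reads
$$\begin{aligned}
x(a,b,c)={}&[a+1](a+1,b,c)+\delta v^{a-\alpha}[\beta+1](a,b,c-1)\\
&+\delta v^{a+\beta-\alpha-c}[a+1](a+1,b-1,c),\\
y(a,b,c)={}&[b+1](a-1,b+1,c)+v^{b-a}[c+1](a,b,c+1)\\
&+\delta v^{b+c-a-\beta+1}[\alpha+1](a-1,b,c).
\end{aligned}$$
We drop the commas and start from $1_\lambda=(000)$:
$$\begin{aligned}
x1_\lambda&=(100),& x^21_\lambda&=[2](200),& yx1_\lambda&=(010)+v^{-1}(101)+\delta v^{-t}[s](000),\\
y1_\lambda&=(001),& y^21_\lambda&=[2](002),& xy1_\lambda&=(101)+\delta v^{-s}[t-1](000).
\end{aligned}$$
One more step gives the following coefficients.

| applied to $1_\lambda$ | $(110)$ | $(201)$ | $\delta\cdot(100)$ |
|---|---|---|---|
| $x^2y/[2]$ | $0$ | $1$ | $v^{1-s}[t-1]$ |
| $yx^2/[2]$ | $1$ | $v^{-2}$ | $v^{-1-t}[s-1]$ |
| $xyx$ | $1$ | $1+v^{-2}$ | $v^{1-s}[t-1]+v^{-t}[s]+v^{t-s+1}$ |

| applied to $1_\lambda$ | $(011)$ | $(102)$ | $\delta\cdot(001)$ |
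|---|---|---|---|
| $xy^2/[2]$ | $0$ | $1$ | $v^{-s}[t-3]$ |
| $y^2x/[2]$ | $1$ | $v^{-2}$ | $v^{1-t}[s]$ |
| $yxy$ | $1$ | $1+v^{-2}$ | $v^{-s}[t-1]+v^{3-t}[s]$ |

In each table, subtract the first two rows from the third. The results are
$$\delta(v^{s-t-1}+v^{t-s+1})(100)\qquad\text{and}\qquad\delta(v^{s-t+2}+v^{t-s-2})(001).$$
The pair $(d_n,d_{n+1})$ acts from the left on $(100)$ by $(v^{s-1},v^{t+1})$, and on $(000)$ by $(v^s,v^{t-1})$. So the two results are $\delta\kappa x1_\lambda$ and $\delta y\kappa1_\lambda$. This proves (R3), and hence $\phi$ is a well-defined homomorphism.

## 5. Generation

Let $R$ be the Laurent polynomial ring $\mathbb K[d_1^{\pm1},\dots,d_{n+1}^{\pm1}]$. It acts by right multiplication on $U$ and, through $\phi$, on $\mathbf S$. By (2), the elements $A(\mathbf j)$ listed in (a) are nonzero scalar multiples of the elements $A(0)d_1^{j_1}\cdots d_{n+1}^{j_{n+1}}$.

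The $A(0)$, for $A\in\Theta$, are independent over $R$. Indeed, suppose that a finite sum $\sum A(0)z_A$ vanishes, with $z_A\in R$. When all entries of $\lambda$ are large, the $A(0)1_\lambda$ in this sum are distinct basis elements of a Schur algebra. Hence
$$z_A(v^{\lambda_1},\dots,v^{\lambda_n},v^{\lambda_{n+1}-1})=0.$$
A Laurent polynomial that vanishes on a product of infinite sets is zero. This proves the basis assertion in (a).

Define two linear functions of a matrix, both independent of its diagonal:
$$\operatorname{ht}A=\tfrac12\sum_{i,j}|i-j|\,a_{ij},\qquad w(A)=\tfrac12\sum_{i,j}(i-j)^2a_{ij}.$$
They take values in $\mathbb N$ on $\Theta$, and
$$\operatorname{ht}\Delta_{h,p}=\begin{cases}1,&p\le h,\\-1,&p>h,\end{cases}\qquad w(\Delta_{h,p})=2(h-p)+1.\tag{6}$$

**Lemma 2.** *Let $O\ne A\in\Theta$. Reading row by row, let $m=a_{h+1,p}$ be the first nonzero entry below the diagonal. Let $A'\in\Theta$ be the off-diagonal part of $A-m\Delta_p$. Then $\operatorname{ht}A'=\operatorname{ht}A-m$, $\ w(A')<w(A)$, and*
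$$\frac{B_h^m}{[m]!}\,A'(0)\ \in\ A(0)+\sum_{\substack{C\in\Theta,\ w(C)<w(A)\\ \operatorname{ht}C\le\operatorname{ht}A}}C(0)R.\tag{7}$$
*Also, $B_h^m/[m]!=(mE^\theta_{h+1,h})(0)$ for all $h$ and $m$.*

*Proof.* The statements about $A'$ follow from (6), since $p\le h$.

Expand $B_h^mA'(0)$ by (3). Each term comes from adding $\Delta_{p_1},\dots,\Delta_{p_m}$ in turn, and it vanishes if an off-diagonal entry ever becomes negative. Row $h$ of $A'$ is zero to the left of column $p$, and no $\Delta_k$ has a positive entry in row $h$. So in a nonzero term all $p_i\ge p$.

By (6), every resulting matrix $C$ has $\operatorname{ht}C\le\operatorname{ht}A$. It also has $w(C)<w(A)$ unless all $p_i=p$. Along that constant sequence, rows $h$ and $h+1$ stay zero to the left of column $p$. Its successive coefficients are therefore $[1],[2],\dots,[m]$, and it contributes $[m]!\,A(0)$. This proves (7).

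If $A=mE^\theta_{h+1,h}$, then $A'=O$, and any $p_i\ne h$ creates a negative off-diagonal entry in row $h$. So only the constant sequence contributes. $\square$

Let $U_k$ be the right $R$-span in $U$ of the words of length at most $k$ in the $b_h$. By (R1), $U=\bigcup_kU_k$. Put
$$\mathfrak A_k=\bigoplus_{A\in\Theta,\ \operatorname{ht}A\le k}A(0)R.$$
By (3) and (6), $B_h\mathfrak A_k\subseteq\mathfrak A_{k+1}$. Since $O(0)=1$, it follows that $\phi(U_k)\subseteq\mathfrak A_k$. Conversely, (7) and induction on $w(A)$ give $A(0)\in\phi(U_{\operatorname{ht}A})$. Hence
$$\phi(U_k)=\mathfrak A_k\quad\text{for all }k.\tag{8}$$
In particular, $\phi(U)=\mathfrak A$.

## 6. Injectivity

Let $P=\bigoplus_kP_k$ be the graded $\mathbb K$-algebra generated by $x_1,\dots,x_{N-1}$, with relations
$$x_ix_j=x_jx_i\quad(|i-j|>1),\qquad x_i^2x_j+x_jx_i^2=[2]x_ix_jx_i\quad(|i-j|=1).$$
The next lemma is the easy half of the Poincaré–Birkhoff–Witt theorem in type $A$. We include a proof for completeness.

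**Lemma 3.** $\dim P_k\le\#\{A\in\Theta:\operatorname{ht}A=k\}$.

*Proof.* The space $P_k$ is the cokernel of a finite matrix over $\mathcal Z$, and setting $v=1$ cannot increase the rank of that matrix. So it suffices to prove the bound over $\mathbb Q$ at $v=1$. There the algebra is the enveloping algebra of the Lie algebra $\mathfrak n$ with relations $[x_i,x_j]=0$ for $|i-j|>1$ and $[x_i,[x_i,x_j]]=0$ for $|i-j|=1$.

For $i>j$, let $x_{ij}$ be the iterated bracket of $x_j,x_{j+1},\dots,x_{i-1}$ in this order. It does not depend on the bracketing, because $[[a,b],c]=[a,[b,c]]$ whenever $[a,c]=0$.

Let $D=\operatorname{ad}x_l$. If $x_l$ does not occur in $x_{ij}$, then $Dx_{ij}$ is zero or, up to sign, another such bracket. If $x_l$ does occur, first bracket it with whichever of its neighbours occur. Then $D$ kills all the other letters, and it also kills this inner bracket. The only case needing a check is when both neighbours occur, and there
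$$D[x_{l-1},Dx_{l+1}]=[Dx_{l-1},Dx_{l+1}]=\tfrac12D^2[x_{l-1},x_{l+1}]=0.$$
So the span of the $x_{ij}$ is stable under every $\operatorname{ad}x_l$, and hence equals $\mathfrak n$.

The ordered monomials $\prod_{i>j}x_{ij}^{a_{ij}}$ therefore span the enveloping algebra. Each family of exponents is the lower triangle of a unique $A\in\Theta$, and the corresponding monomial has degree $\operatorname{ht}A$. $\square$

**End of the proof of (a).** Up to terms of smaller length, (R2) and (R3) are the relations of $P$. So replacing $x_h$ by $b_h$ defines a linear map $P_k\to U_k/U_{k-1}$, where $U_{-1}=0$. Its image generates the target over $R$.

By Lemma 3, the $R$-module $U_k$ is therefore generated by
$$M=\#\{A\in\Theta:\operatorname{ht}A\le k\}$$
elements. Together with (8), this gives $R$-linear surjections
$$R^M\twoheadrightarrow U_k\overset{\phi}{\twoheadrightarrow}\mathfrak A_k\cong R^M.$$
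The composite is a square matrix with a right inverse, so its determinant is a unit and it is bijective. Hence $\phi$ is injective on every $U_k$, and so on $U$. $\square$

## 7. The integral form

**Proof of (c).** Lemma 2 gives the formula for divided powers, and shows that $\phi_r$ sends them into $S_r$.

The nonnegative weights $\lambda$ of sum $2r+1$ correspond to the compositions
$$l=(\lambda_1,\dots,\lambda_n,(\lambda_{n+1}-1)/2)$$
of $r$. The element $d_a$ acts on $1_\lambda$ by $v_a^{l_a}$. So $\left[{d_a\atop t}\right]$ acts by the Gaussian binomial $\left[{l_a\atop t}\right]_{v_a}\in\mathcal Z$, which is $0$ for $l_a<t$ and $1$ for $l_a=t$. It follows that
$$\phi_r(U_{\mathcal Z})\subseteq S_r\qquad\text{and}\qquad\phi_r\Big(\prod_a\begin{bmatrix}d_a\\ l_a\end{bmatrix}\Big)=1_\lambda.$$

Every basis element of $S_r$ has the form $A(0)1_\lambda$ with $A\in\Theta$. We show by induction on $w(A)$ that it lies in $\phi_r(U_{\mathcal Z})$. The case $A=O$ has just been done.

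For $A\ne O$, multiply (7) on the right by $1_\lambda$. By induction, the left side lies in $\phi_r(U_{\mathcal Z})$. The right side is $A(0)1_\lambda$ plus a combination of basis elements with smaller $w$. The coefficients of this combination lie in $\mathcal Z$, because the left side lies in $S_r$. By induction again, $A(0)1_\lambda\in\phi_r(U_{\mathcal Z})$. $\square$

## 8. Tensor space

Theorem 7.1 of [DW] also contains a compatibility statement, from which injectivity is deduced there. We have not needed it, but it can be read off from Lemma 1.

Let $\Omega$ have basis $u_1,\dots,u_N$, with operators
$$\mathsf E_hu_i=\delta_{i,h+1}u_h,\qquad \mathsf F_hu_i=\delta_{i,h}u_{h+1},\qquad K_ju_i=v^{\delta_{ij}}u_i,\qquad\tilde K_h=K_hK_{h+1}^{-1}.$$
They act on $\Omega^{\otimes r}$ through the coproduct
$$\mathsf E_h\mapsto1\otimes\mathsf E_h+\mathsf E_h\otimes\tilde K_h,\qquad\mathsf F_h\mapsto\mathsf F_h\otimes1+\tilde K_h^{-1}\otimes\mathsf F_h,\qquad K_j\mapsto K_j\otimes K_j.$$
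The coideal action $\rho$ is given on generators by
$$\rho(e_i)=\mathsf F_i+\tilde K_i^{-1}\mathsf E_{N-i},\qquad\rho(f_i)=\mathsf F_{N-i}+\mathsf E_i\tilde K_{N-i}^{-1},\qquad\rho(d_a)=v^{-\delta_{a,n+1}}K_a^{-1}K_{a^*}^{-1}.$$
(The inverse on $\tilde K_{N-i}$ is missing in [DW, Lemma 2.3]; compare [DW2, §2].) The involution $\omega$ of $U$ exchanges $e_i$ with $f_i$ and sends $d_a$ to $v^{-\delta_{a,n+1}}d_a^{-1}$.

The algebra $S_r$ acts by convolution on invariant functions of pairs $(V,W)$ in which $W$ is a complete flag with $W_j^\perp=W_{2r+1-j}$. The positions of such pairs are the $N\times(2r+1)$ matrices $A_{\mathbf i}$ with columns
$$\varepsilon_{i_1},\dots,\varepsilon_{i_r},\ \varepsilon_{n+1},\ \varepsilon_{i_r^*},\dots,\varepsilon_{i_1^*}.$$
Define $[A_{\mathbf i}]$ as before, with the hat again subtracting $1$ from the central entry. Du and Wu make these matrices square by inserting zero rows or columns, which only repeats members of the flags and does not change $\ell$. Let $\eta$ be the linear isomorphism
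$$u_{i_1}\otimes\dots\otimes u_{i_r}\longmapsto[A_{\mathbf i}].$$

**Statement (d).** *For all $z\in U$ and $u\in\Omega^{\otimes r}$, we have $\eta(\rho(z)u)=\phi_r(\omega(z))\,\eta(u)$.*

*Proof.* It suffices to check generators. The element $\phi(\omega(d_a))=O(-\varepsilon_a)$ multiplies $[A_{\mathbf i}]$ by $v^{-(\operatorname{ro}A_{\mathbf i})_a}$, which agrees with $\rho(d_a)$.

The proof of Lemma 1 applies when $W$ has any odd number of steps, with column indices reflected about the central column. So we may apply it to $B_h[A_{\mathbf i}]$. The central column contributes zero, and the remaining terms are of two kinds.

- A column $p=l\le r$ changes $i_l=h$ to $h+1$. The exponent of $v$ is $\sum_{k<l}(\delta_{i_k,h+1}-\delta_{i_k,h})$. These terms give $\mathsf F_h$.
- A column $p=2r+2-l$, with $l\le r$, changes $i_l=N-h+1$ to $N-h$. The exponent of $v$ is
$$\sum_{k\le r}(\delta_{i_k,h+1}-\delta_{i_k,h})+\delta_{h,n}+\sum_{l<k\le r}(\delta_{i_k,N-h}-\delta_{i_k,N-h+1}).$$
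These terms give $v^{\delta_{h,n}}\mathsf E_{N-h}\tilde K_h^{-1}$.

Thus
$$\eta^{-1}B_h\eta=\mathsf F_h+v^{\delta_{h,n}}\mathsf E_{N-h}\tilde K_h^{-1}.$$
For $h>n$ this is $\rho(f_{N-h})$. For $h\le n$ it is $\rho(e_h)$, because $\tilde K_h^{-1}\mathsf E_{N-h}=v^{\delta_{h,n}}\mathsf E_{N-h}\tilde K_h^{-1}$. This proves (d) and completes the proof of the theorem. $\square$

## References

**[BKLW]** H. Bao, J. Kujawa, Y. Li, W. Wang, *Geometric Schur duality of classical type*, Transform. Groups 23 (2018), 329–389; arXiv:1404.4000.

**[BLM]** A. Beilinson, G. Lusztig, R. MacPherson, *A geometric setting for the quantum deformation of $GL_n$*, Duke Math. J. 61 (1990), 655–677.

**[BW]** H. Bao, W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque 402 (2018).

**[DF]** J. Du, Q. Fu, *A modified BLM approach to quantum affine $\mathfrak{gl}_n$*, Math. Z. 266 (2010), 747–781.

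**[DW]** J. Du, Y. Wu, *A new realisation of the $i$-quantum group $\mathbf U^\jmath(n)$*, arXiv:2010.13976. Numbering refers to the arXiv version.

**[DW2]** J. Du, Y. Wu, *The $i$-quantum group $\mathbf U^\imath(n)$*, Pacific J. Math. 320 (2022), 61–101; arXiv:2111.08898.

**[Ko]** S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014), 395–469.

**[Le]** G. Letzter, *Quantum symmetric pairs and their zonal spherical functions*, Transform. Groups 8 (2003), 261–292.

**[LL]** C.-J. Lai, L. Luo, *Schur algebras and quantum symmetric pairs with unequal parameters*, arXiv:1808.00938.
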